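\documentclass[a4paper,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[arrow,matrix]{xy}
\usepackage[linktocpage]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Sy{\mathfrak S}
\newcommand\M{\mathcal M}
\newcommand\D{\mathcal D}
\newcommand\XL{\mathcal X_L}
\newcommand\XBB{\mathcal X_L^{\mathrm{BB}}}
\newcommand\pair[1]{\langle#1\rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

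\title[Eisenstein series and periods of six lines]
{Eisenstein series and the periods of six lines and of Campedelli surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oudompheng proved that the period map of Campedelli surfaces factors
through an isomorphism between a finite quotient of the GIT moduli
space of six lines and a Baily--Borel compactification. We give a short
proof of this theorem. Fifteen Eisenstein series of weight six,
evaluated on the periods, are polynomials in the equations of the
lines. Symmetry determines enough of these polynomials to invert the
period map and to extend it to the boundary. We use neither a global
Torelli theorem nor degenerations of Hodge structures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The equation of an elliptic curve is recovered from its periods by
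summing their inverse fourth and sixth powers. The purpose of this
paper is to show that the same device works for the surfaces attached
to six lines in the plane, and that it gives a direct proof of the main
theorem of \cite{Oud}.

\subsection*{Lines, Enriques surfaces and Campedelli surfaces}

A \emph{configuration} is a sextuple $\ell=(\ell_1,\dots,\ell_6)$ of
linear forms on $\C^3$. It is \emph{stable} if it defines six distinct
lines, no four of which are concurrent. The GIT moduli space of
configurations is $\M=\Gr(3,6)\sslash\mathbb T$, where $\mathbb T$
denotes the diagonal torus. We group the lines in the pairs $12|34|56$,
and write $W=\Z/2\wr\Sy_3\subset\Sy_6$ for the stabiliser of this
grouping. The quadratic Cremona transformation centred at the vertices
of the three pairs turns a general configuration $\ell$ into another
one, $Q(\ell)$.

For lines in general position, the bidouble cover of the plane branched
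over the three pairs has six nodes, and its resolution is an Enriques
surface $S$. Let $\Z_-$ be the nontrivial local system of rank one on
$S$, and let $L_\ell$ be the orthogonal complement of the six
exceptional curves in $H^2(S,\Z_-)$. We shall see that $L_\ell$ is
isometric to
\[ L=\Z^2(2)\oplus\Z^4(-1). \]
The twisted holomorphic $2$-form of $S$ therefore defines a
\emph{period point} in $\XL=\D/O(L)$, where $\D$ is the period domain
of $L$. The Baily--Borel compactification of $\XL$ is written $\XBB$.

A Campedelli surface with fundamental group $(\Z/2)^3$ is built from a
point of $\Gr(4,7)$, and covers the plane with seven branch lines. Its
periods depend on the choice of a nontrivial character of the
fundamental group, which singles out one of the lines. Forgetting this
line gives a rational map from $\M_7=\Gr(4,7)\sslash\mathbb T$ to $\M$,
equivariant under a subgroup $\Sy_4\subset W$ (see section
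\ref{sec:campedelli}). The following two statements are due to
Oudompheng \cite{Oud}.

\begin{thm*}
The transformation $Q$ is a biregular involution of $\M$ commuting with
$W$, and the period map extends to an isomorphism
\[ \M/(W\times\pair Q)\xrightarrow{\ \sim\ }\XBB, \]
under which $\XL$ corresponds to the stable configurations. The period
map of Campedelli surfaces is the composite in the diagram
\[ \xymatrix{
\M_7 \ar@{-->}[r]\ar[d] & \M \ar[d] & \\
\M_7/\Sy_4 \ar@{-->}[r] & \M/\Sy_4 \ar[r] &
\M/(W\times\pair Q)\simeq\XBB.
} \]
\end{thm*}

\begin{thm*}
The period map $\M/W\to\XBB$ has degree two. The surfaces $S$ are
polarised by the root lattice $D_6$, and a very general one comes from
exactly two inequivalent arrangements of three pairs of lines, which
are exchanged by $Q$. The marked Campedelli surfaces with a given
general period point form four irreducible families.
\end{thm*}

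\subsection*{Earlier proofs}

The proof in \cite{Oud} computes the differential of the period map in
a Jacobian ring, and again along the discriminant. It obtains
properness from Borel's extension theorem and a study of degenerations,
and finds the degree by comparing isotropy groups at the complete
quadrangle.

The analogous theorem for the K3 \emph{double} plane branched over six
lines goes back to Matsumoto, Sasaki and Yoshida \cite{MSY}, who
determined the monodromy of the hypergeometric system satisfied by the
periods. Matsumoto \cite{Mat} then inverted that period map with theta
constants; see \cite{WW} for another approach to the ring of modular
forms. The shortest route to the double plane theorem that we know is
that of Yu and Zheng \cite{YZ}, who treat all nodal sextics at once. It
rests on the theorem of Shah and Looijenga on K3 surfaces of degree
two, hence on the global Torelli theorem, and on the functoriality of
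Looijenga's compactifications.

\subsection*{Eisenstein series}

The lattice $L$ has index two in $\Z^{2,4}$, whose primitive isotropic
vectors fall into fifteen classes modulo $2$. These classes can be
indexed by the pairs among six letters. Let $E_{ab}$ be the sum of the
inverse sixth powers of the periods over the isotropic vectors in the
class $ab$. We prove that, up to a nonzero constant,
\[ E_{ac}-E_{ad}-E_{bc}+E_{bd}=(x_a-x_b)(x_c-x_d)(x_e+x_f), \]
where $x_a,\dots,x_f$ are Coble's invariants of the configuration
(theorem \ref{thm:identity}). No integral has to be computed: the left
side is a cubic in the $x$'s, and only one cubic has its symmetries.
The cubics on the right separate general points, which gives the degree
of the period map. They have no common zero at a strictly semistable
configuration, which gives the extension to the boundary.

The idea of pulling back modular forms to invariants was used by Igusa
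for hyperelliptic curves \cite{Igu}. Recently Engel \cite[\S4]{Eng} has
sketched how to combine it with volume computations to bound the degree
of a period map to a ball quotient. Here the identity above takes the
place of any such computation. The lattice of the double plane and its
level structure are known from \cite{MSY}, and the relation between the
double plane and the K3 cover of $S$ is studied in \cite{Sch}. The
description of $Q$ by association and the isometry class of $L_\ell$
are in \cite{Oud}. We reprove what we need of these facts.

Apart from textbook material on surfaces and unimodular lattices, we
quote four results, each stated where it is used: Coble's description
of the invariants of six lines, the \emph{local} Torelli theorem for K3
surfaces, the simultaneous resolution of rational double points, and
the theorem of Baily and Borel.

\subsection*{Notations}

Homology and cohomology groups are taken modulo torsion. On smooth
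surfaces they are identified by Poincar\'e duality.
\begin{center}
\begin{tabular}{l p{.75\textwidth}}
$[ijk]$ & the determinant of $\ell_i,\ell_j,\ell_k$\\
$U$ & the open subset of $\C^{18}$ where no $[ijk]$ vanishes\\
$\sigma,\tau$ & \emph{synthemes}, i.e.\ partitions of $\{1,\dots,6\}$
into three pairs, also viewed as triple transpositions\\
$\sigma_0$ & the syntheme $12|34|56$\\
$\Z^k(m)$ & the lattice $\Z^k$ with its standard form multiplied by $m$\\
$N=\Z^{2,4}$ & the lattice $\Z^2\oplus\Z^4(-1)$
\end{tabular}
\end{center}

\section{Configurations of six lines}

This section contains the invariant theory that we need. The space $\M$
is a double cover of $\PP^4$, whose deck transformation agrees with $Q$
up to an element of $W$ (proposition \ref{prop:Q}). We then prove two
elementary properties of a linear system of cubics on this $\PP^4$.

\subsection{Coble's invariants}

Let $R_n$ be the space of $\SL_3$-invariant polynomials in $\ell$ that
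are homogeneous of degree $n$ in each $\ell_i$. Then $\M=\Proj R$,
where $R=\bigoplus R_n$.

\begin{thm}[Coble; see {\cite[p.~17]{DO}, \cite[\S2.3]{HMSV}}]
\label{thm:coble}
The space $R_1$ is spanned by the products $[ijk][lmn]$ of
complementary minors. It is also spanned by six invariants
$x_a,\dots,x_f$, subject to the sole algebraic relation
$x_a+\dots+x_f=0$, which $\Sy_6$ permutes through an outer
automorphism. One has $R=\C[x]\oplus y\,\C[x]$, where
\[ y=[123][145][246][356]-[124][135][236][456] \]
is alternating under $\Sy_6$, and $y^2\in\C[x]$.
\end{thm}

Thus the points of $\M$ are represented by the configurations with
$x(\ell)\ne0$, and $x\colon\M\to\PP^4$ is the quotient by the
involution $\ast\colon y\mapsto-y$, called \emph{association}. The
group $\Sy_6\times\pair\ast$ acts faithfully on $\M$.

From now on $a,b,c,d,e,f$ stand for the six letters in any order. An
outer automorphism of $\Sy_6$ exchanges transpositions and triple
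transpositions. So each syntheme $\sigma$ acts on the letters as a
transposition $(ab)$, and we then write $\sigma=ab$.

\begin{lemma}\label{lem:synthemes}
A permutation of the fifteen synthemes which preserves the relation of
having a pair in common is induced by an element of $\Sy_6$.
\end{lemma}

\begin{proof}
Two distinct synthemes have a pair in common exactly when they commute,
that is, when the corresponding pairs of letters are disjoint. We thus
have a permutation of the edges of the complete graph on the letters
which preserves adjacency. It permutes the sets of five mutually
adjacent edges, and these are the stars of the six vertices.
\end{proof}

\subsection{The Cremona involution}

\begin{prop}\label{prop:Q}
On $\M$ one has $Q=\ast\circ\sigma_0$. Hence $Q$ is a biregular
involution commuting with $W$, and $\M/(W\times\pair Q)=\PP^4/W$.
\end{prop}

\begin{proof}
Taking the three vertices as coordinate points, a general configuration
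is given by the columns of a matrix
\[ \begin{pmatrix}
0&0&q_3&q_4&p_5&p_6\\ p_1&p_2&0&0&q_5&q_6\\ q_1&q_2&p_3&p_4&0&0
\end{pmatrix}, \]
and $Q$ exchanges each $p_i$ with $q_i$. If $i<j<k$ come from three
different pairs, then $[ijk]=p_ip_jp_k+q_iq_jq_k$. So the four
generators of $R_1$ made of such minors are fixed by $Q$, as they are
by $\sigma_0$. Put $\delta=(p_1q_2-p_2q_1)(p_5q_6-p_6q_5)$. Up to a
cyclic permutation of the pairs, the other generators are
\[ [123][456]=q_3p_4\delta \quad\text{and}\quad [124][356]=p_3q_4\delta, \]
which are exchanged by both $Q$ and $\sigma_0$. Finally
$y=\delta\,(p_3q_3[145][246]-p_4q_4[135][236])$ is fixed by $Q$, while
the odd permutation $\sigma_0$ changes its sign. The last assertions
follow because $\sigma_0$ is central in $W$.
\end{proof}

\subsection{A linear system of cubics}

Consider the cubic forms
\[ C_{ab,cd}=(x_a-x_b)(x_c-x_d)(x_e+x_f). \]

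\begin{prop}\label{prop:injective}
The rational map defined on $\PP^4$ by the $C_{ab,cd}$ is injective on
the dense open set where all $x_a$, all $x_a\pm x_b$ and $\sum 1/x_a$
are nonzero.
\end{prop}

\begin{proof}
Let $r_{ab}=(x_a+x_b)/(x_a-x_b)$. Then
\[ \frac{C_{ab,cd}}{C_{ab,ef}}=\frac{r_{ef}}{r_{cd}},
\qquad r_{ab}r_{bc}+r_{bc}r_{ca}+r_{ca}r_{ab}=-1. \]
Suppose that $x$ and $x'$ have the same image. Two pairs of letters are
either disjoint or both disjoint from a third, so the first identity
gives $r_{ab}(x')=\mu\,r_{ab}(x)$ with $\mu$ independent of $a,b$. The
second gives $\mu=\pm1$. Now $[x_a:x_b]=[r_{ab}+1:r_{ab}-1]$. If
$\mu=1$, then $x'=x$. If $\mu=-1$, then $x'=[1/x_a:\dots:1/x_f]$, which
is impossible since these coordinates do not add up to zero.
\end{proof}

\begin{prop}\label{prop:nonstable}
Suppose that $\ell$ is not stable and that $x(\ell)\neq0$. Then the
vector $x(\ell)$ is fixed by a transposition $(ij)\in\Sy_6$, and some
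$C_{ab,cd}$ is nonzero at $\ell$.
\end{prop}

\begin{proof}
After renumbering, either $\ell_1$ and $\ell_2$ are proportional or the
last four lines are concurrent. In both cases all products $[12i][jkl]$
of complementary minors vanish at $\ell$. By the Pl\"ucker relation
\[ [1ij][2kl]-[2ij][1kl]=\pm[12i][jkl]\pm[12j][ikl], \]
the vector $x(\ell)$ is fixed by $(12)$, which acts on the letters as a
triple transposition. So its coordinates are $(u,u,v,v,w,w)$ in some
order, with $u+v+w=0$ and, say, $w\ne0$. Among the values of the cubics
are $2w(u-v)^2$ and $2u(v-w)^2$. If the first is zero, then
$u=v=-w/2$ and the second is not.
\end{proof}

\section{Double planes and Enriques surfaces}

The Enriques surface only has the symmetry of $W$, and we need that of
$\Sy_6$. We therefore pass to the double plane, which does not depend
on the grouping of the lines. Its lattice is $N$ (proposition
\ref{prop:N}), and it contains $L_\ell$ with index two (proposition
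\ref{prop:L}).

\subsection{Isotropic classes}

We call a nonzero class in $N/2N$ \emph{isotropic} if its vectors
satisfy $\pair{v,v}\equiv0\pmod4$. There are $8+6+1=15$ such classes.
Up to permutations of the first two and of the last four coordinates,
they are represented by
\[ (1,0;1,0,0,0),\qquad(1,1;1,1,0,0),\qquad(2,0;1,1,1,1). \]
In particular each contains a primitive isotropic vector. Let
$\gamma_0$ be the last class. We realise $L$ as
\begin{equation}\label{eq:L}
L=\{v\in N: v_1+v_2\text{ is even}\}
 =\{v\in N:\pair{v,v}\equiv\pair{v,\gamma_0}\bmod 2\}.
\end{equation}

\begin{lemma}\label{lem:OL}
The only integral lattice containing $L$ with finite index greater than
one is $N$. The group $O(L)$ is the stabiliser of $\gamma_0$ in $O(N)$.
\end{lemma}

\begin{proof}
The three nonzero elements of $L^*/L$ have norms $\frac12,\frac12,0$
modulo $\Z$, which proves the first assertion. So $O(L)\subset O(N)$.
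By \eqref{eq:L}, the sublattice $L$ and the class $\gamma_0$ determine
each other.
\end{proof}

\subsection{The cohomology of the double plane}

For $\ell\in U$, let $Y$ be the blow-up of the plane at the fifteen
intersection points of the lines. Write $h$ for the class of a line,
$e_{ij}$ for the exceptional curves and $\lambda_i=h-\sum_je_{ij}$ for
the strict transforms of the six lines. The double cover
$\pi\colon Z\to Y$ branched over the $\lambda_i$ is a K3 surface. It is
the minimal resolution of $s^2=\ell_1(t)\cdots\ell_6(t)$, and carries
the $2$-form
\begin{equation}\label{eq:omega}
\omega_\ell=(t_0\,dt_1\wedge dt_2+t_1\,dt_2\wedge dt_0
 +t_2\,dt_0\wedge dt_1)/s.
\end{equation}
Let $\iota$ be the covering involution and $H^\pm$ its eigenlattices in
$H=H^2(Z,\Z)$. We define $N_\ell$ to be $H^-$ with \emph{half} the
intersection form. Note that $\omega_\ell\in N_\ell\otimes\C$, and that
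the pair $(N_\ell,\omega_\ell)$ does not depend on the order of the
$\ell_i$.

\begin{prop}\label{prop:N}
The lattice $N_\ell$ is isometric to $N$ and equals $(1-\iota)H$. Let
$B\subset H^2(Y,\Z/2)$ be the span of the $\lambda_i$. Then
$z-\iota z\mapsto\pi_*z$ defines an isomorphism
$N_\ell/2N_\ell\simeq B^\perp/B$, which preserves products modulo $2$
and reverses the sign of norms modulo $4$.
\end{prop}

\begin{proof}
Since $H^+\otimes\Q=\pi^*H^2(Y,\Q)$, the lattice $H^-$ has signature
$(2,4)$, and every class in $H^+$ is that of an invariant line bundle.
Lifting $\iota$ to the bundle and choosing a rational section which is
an eigenvector, we represent the class by an invariant divisor. Hence
$H^+$ is generated by $\pi^*H^2(Y,\Z)$ and the ramification curves
$\frac12\pi^*\lambda_i$. As $H^2(Y,\Z)$ is unimodular,
\[ H^+=\{\tfrac12\pi^*D: (D\bmod2)\in B\},\qquad
(H^+)^*=\{\tfrac12\pi^*D: (D\bmod 2)\in B^\perp\}. \]
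Modulo $2$, a sum of $k$ distinct $\lambda_i$ involves $k(6-k)$ of the
$e_{ij}$, and the sum of all six is zero. So $\dim B=5$ and
$\dim B^\perp/B=16-10=6$.

Since $H$ is unimodular, the orthogonal projections
$z\mapsto\frac12\pi^*\pi_*z$ and $z\mapsto\frac12(z-\iota z)$ map it
onto $(H^+)^*$ and $(H^-)^*$, and identify their discriminant groups.
Thus $(H^-)^*/H^-\simeq(\Z/2)^6$, which forces $(H^-)^*=\frac12H^-$.
This gives $N_\ell=(1-\iota)H$ and the stated isomorphism. It also
shows that $N_\ell$ is unimodular of signature $(2,4)$, hence isometric
to $N$. The last assertion follows from the evenness of $H$ and the
formula
\[ \pair{z-\iota z,z'-\iota z'}+\pi_*z\cdot\pi_*z'=2\,z\cdot z'.
\qedhere \]
\end{proof}

For a syntheme $\sigma$, let $D_\sigma$ be the sum of the twelve
$e_{ij}$ with $ij\notin\sigma$. As $D_\sigma\cdot\lambda_i=4$, it
defines a class $\gamma_\sigma\in N_\ell/2N_\ell$.

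\begin{corol}\label{cor:classes}
The $\gamma_\sigma$ are the fifteen isotropic classes of $N_\ell$. The
product $\pair{\gamma_\sigma,\gamma_\tau}$ is even if and only if
$\sigma$ and $\tau$ have a pair in common.
\end{corol}

\begin{proof}
A nonzero element of $B$ involves $5$, $8$ or $9$ of the $e_{ij}$,
whereas $D_\sigma$ involves $12$, and $D_\sigma-D_\tau$ involves $4$ or
$6$ if $\sigma\ne\tau$. So the $\gamma_\sigma$ are nonzero and
distinct. Moreover $D_\sigma\cdot D_\tau=-9-k$, where $k\in\{0,1,3\}$
is the number of common pairs. In particular $D_\sigma^2=-12$ is
divisible by $4$.
\end{proof}

The lattices $N_\ell$ form a local system on the connected space $U$,
and the $\gamma_\sigma$ are locally constant. Transport along paths
from $\ell$ to its reorderings shows that $O(N_\ell)$ is transitive on
the $\gamma_\sigma$. We may therefore fix, at one point of $U$, an
isometry $N_\ell\simeq N$ taking $\gamma_{\sigma_0}$ to $\gamma_0$, and
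we use it to label the isotropic classes of $N$ by synthemes.

A \emph{marking} of $\ell\in U$ is an isometry $N_\ell\simeq N$ which
respects the labels. Markings exist by parallel transport. They are
unique up to the subgroup $\Gamma\subset O(L)$ fixing all fifteen
classes.

\subsection{The cohomology of the Enriques surface}
\label{ssec:enriques}

Let $P$ be the blow-up of the plane at the three vertices only, and let
$T$ be its normalisation in the field
\begin{equation}\label{eq:field}
\C(P)\big(\sqrt{\ell_1/\ell_2},\sqrt{\ell_3/\ell_4},
 \sqrt{\ell_5/\ell_6}\big).
\end{equation}
The Galois group is generated by the sign changes $g_1,g_2,g_3$ of the
three roots. The cover $T\to P$ is branched exactly over the strict
transforms of the lines, with inertia $g_k$ along the $k$-th pair, and
the two curves of a pair are disjoint. Hence $T$ is smooth and
$\eps=g_1g_2g_3$ acts freely.

The quotient of $T$ by $K=\pair{g_1g_2,g_2g_3}$ is the double cover
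$Z'$ of $P$ branched over the six curves. It is obtained from $Z$ by a
contraction $\nu\colon Z\to Z'$ of twelve curves, and $\eps$ acts on it
as $\iota$. Since $T\to Z'$ is unramified in codimension one,
$\omega_\ell$ pulls back to a nowhere vanishing form on $T$. Above each
of $e_{12},e_{34},e_{56}$ lie four disjoint rational curves, preserved
by $g_1,g_2,g_3$ respectively. So $T$ is a K3 surface. The quotient
$S=T/\eps$ is the Enriques surface of the introduction, and the twelve
rational curves cover its six exceptional curves.

Triangulate $P$ so that the branch curves are subcomplexes, and lift
the triangulation to the covers. Chains on $S$ with coefficients in
$\Z_-$ are the same as $\eps$-anti-invariant chains on $T$. So
$\Lambda=H^2(S,\Z_-)$ is the group of classes in $H_2(T,\Z)$ of
anti-invariant \emph{cycles}, with half the intersection form. It has
signature $(3,19)-(1,9)=(2,10)$, and it is unimodular by Poincar\'e
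duality.

\begin{prop}\label{prop:L}
There is an isometry of Hodge structures between $L_\ell$ and
\[ L'_\ell=\{v\in N_\ell:
\pair{v,v}\equiv\pair{v,\gamma_{\sigma_0}}\bmod2\}\simeq L. \]
Moreover $L_\ell=\Lambda^K$, and its orthogonal complement in $\Lambda$
is $D_6(-1)$.
\end{prop}

\begin{proof}
Let $\tr$ be the transfer, which sends a simplex of $Z'$ to the sum of
the four $K$-translates of a lift. It identifies $H_2(Z',\Q)$ with
$H_2(T,\Q)^K$, respects Hodge structures and multiplies intersection
numbers by $4$. The curves contracted by $\nu$ are $\iota$-invariant.
Therefore $\varphi=\frac12\tr\circ\nu_*$ is a Hodge isometry from
$N_\ell\otimes\Q$ onto $\Lambda^K\otimes\Q$. Each $g_k$ acts on this
space by $-1$, so the space is orthogonal to the twelve rational
curves. Comparing ranks gives $\Lambda^K=L_\ell$.

We claim that $\varphi(v)\in\Lambda$ for every
$v=z-\iota z\in L'_\ell$. By proposition \ref{prop:N}, modulo $2$,
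\[ 0\equiv(\pi_*z)^2+\pi_*z\cdot D_{\sigma_0}
\equiv\pi_*z\cdot(K_Y+D_{\sigma_0})
\equiv\pi_*z\cdot(h+e_{12}+e_{34}+e_{56}). \]
So the image of $z$ in $H_2(P,\Z)$ lies in the subgroup generated by
$2H_2(P,\Z)$ and the classes $h-e_{12}$, $h-e_{34}$, $h-e_{56}$ of the
branch curves. This subgroup is the image of $H^+$. Changing $z$ by an
element of $H^+$ does not change $v$, so we may assume that $z$ maps to
zero in $H_2(P,\Z)$. Represent $\nu_*z$ by a cycle $\xi$ on $Z'$. Its
image in $P$ bounds a $3$-chain. After subtracting from $\xi$ the
boundary of a lift of that chain, the image of $\xi$ is the zero chain,
and hence $\iota\xi=-\xi$. Then $\nu_*v=2[\xi]$, and $\varphi(v)$ is
the class of the anti-invariant cycle $\tr\xi$. This proves the claim.

Thus $\varphi(L'_\ell)\subset L_\ell$. The complement
$L_\ell^\perp\subset\Lambda$ is negative definite of rank $6$ and
consists of algebraic classes. It has no vector of norm $-1$. Indeed
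such a class would have square $-2$ on $T$, so it would be effective up
to sign by Riemann--Roch, and $\eps$ could not change its sign. The
only positive definite unimodular lattice of rank $6$ is $\Z^6$, so
$L_\ell^\perp$ is not unimodular, and neither is $L_\ell$. Lemma
\ref{lem:OL} now gives $\varphi(L'_\ell)=L_\ell$.

Finally $L_\ell^\perp$ has discriminant $4$, so it contains the lattice
$\Z^6(-2)$ of the exceptional curves with index $4$. Each of the three
nontrivial cosets contains half the sum of an even number of the six
roots. This number is never two, as there is no vector of norm $-1$. It
is never six either, since adding another coset would then give two. So
the three cosets are half-sums of four roots, and this describes
$D_6(-1)$.
\end{proof}

\begin{corol}\label{cor:invariance}
The period point of $\ell\in U$ is the image in $\XL$ of $\omega_\ell$
under any marking. The period map is invariant under $W$ and $Q$.
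\end{corol}

\begin{proof}
A marking takes $L'_\ell$ to $L$. Neither $W$ nor $Q$ changes the
surface $P$ with its three unordered pairs of curves, so they change
neither $S$ nor $\Lambda^K$.
\end{proof}

\section{The period map}

We first show that modular forms, evaluated on the periods, are
invariants of the configuration (proposition \ref{prop:rho}). We then
apply this to Eisenstein series (theorem \ref{thm:identity}) and deduce
the isomorphism (theorem \ref{thm:main}).

\subsection{Modular forms as invariants}

Let
\[ \D^\bullet=\{\omega\in N\otimes\C:
\pair{\omega,\omega}=0,\ \pair{\omega,\bar\omega}>0\},
\qquad\D=\D^\bullet/\C^\times. \]
These spaces have two connected components, which $O(L)$ exchanges. A
\emph{modular form} of weight $k$ for a subgroup of finite index in
$O(N)$ is an invariant holomorphic function on $\D^\bullet$,
homogeneous of degree $-k$. By Koecher's principle no condition at
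infinity is needed. Our groups contain $-1$, so only even weights
occur.

\begin{thm}[Baily, Borel \cite{BB}]\label{thm:BB}
The graded ring $A$ of modular forms for $O(L)$ is finitely generated,
and $\XBB=\Proj A$ is a normal irreducible projective fourfold. The
forms of positive weight have no common zero on $\D^\bullet$, and embed
$\XL$ as a Zariski open subset of $\XBB$. The complement is a disjoint
union of points and irreducible curves, indexed by the $O(L)$-orbits of
rational isotropic lines and planes respectively.
\end{thm}

Let $F$ be a modular form for $\Gamma$. We define a holomorphic
function on $U$ by $\rho(F)(\ell)=F(\omega_\ell)$, where $\omega_\ell$
is carried to $\D^\bullet$ by any marking.

\begin{prop}\label{prop:rho}
If $F$ has weight $2n\geq0$, then $\rho(F)\in R_n$. For every stable
$\ell$ there is $\omega\in\D^\bullet$ such that
$\rho(F)(\ell)=F(\omega)$ for all $F$.
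\end{prop}

\begin{proof}
Let $\ell$ be stable. Its double plane has singularities of types $A_1$
and $D_4$ only, and \eqref{eq:omega} is a nowhere vanishing form on the
minimal resolution. A flat deformation of a rational double point
admits a simultaneous minimal resolution after a finite surjective base
change (Brieskorn; see \cite[Theorem 4.28]{KM}). Hence there is a
finite surjective map $V'\to V$ onto a neighbourhood of $\ell$, such
that the resolved double planes form a smooth family of K3 surfaces
over $V'$. We may take $V'$ irreducible, and so small that the
cohomology of this family is constant.

The preimage of $U$ in $V'$ is dense and connected, so over it the
sublattice $H^-$ and the classes $\gamma_\sigma$ are constant, and we
can fix a marking. By continuity the class of the form \eqref{eq:omega}
lies in $H^-\otimes\C$ at every point of $V'$. Since all fibres are K3
surfaces, it defines a continuous map $V'\to\D^\bullet$. Thus $\rho(F)$
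is bounded near $\ell$. It extends holomorphically by Riemann's
theorem, and its value at $\ell$ is as stated.

The configurations that are not stable have codimension two in
$\C^{18}$, so $\rho(F)$ extends to an entire function. The form
\eqref{eq:omega} is $\SL_3$-invariant, and multiplying one $\ell_i$ by
$\mu^2$ multiplies it by $\pm\mu^{-1}$. So $\rho(F)$ is invariant and
homogeneous of degree $n$ in each $\ell_i$. An entire homogeneous
function is a polynomial.
\end{proof}

\begin{lemma}\label{lem:open}
The marked periods $[\omega_\ell]$, for $\ell\in U$, fill a nonempty
open subset of $\D$.
\end{lemma}

\begin{proof}
Start from any point of $U$, fix four of the lines and move the other
two slightly. This gives a four-dimensional ball $V$ of projectively
inequivalent configurations. The local Torelli theorem says that the
period map embeds the Kuranishi space of a K3 surface in $\PP(H\otimes\C)$
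\cite[Chapter VIII]{BHPV}. So if two points of $V$ have the same
period, their surfaces $Z$ are isomorphic by a map preserving the class
$\pi^*h$ and the classes of the six ramification curves. The system
$|\pi^*h|$ gives the map to the plane, and each ramification curve is
the only effective divisor in its class. The two points are therefore
equal. The map $V\to\D$ is thus an injective holomorphic map between
manifolds of dimension four, hence open.
\end{proof}

\subsection{Eisenstein series of weight six}

For each syntheme $\sigma$, put
\[ E_\sigma(\omega)=
\sum_{v\in\gamma_\sigma,\ \pair{v,v}=0}\frac1{\pair{v,\omega}^6},
\qquad\omega\in\D^\bullet. \]

\begin{prop}\label{prop:eisenstein}
The $E_\sigma$ are modular forms of weight $6$ for $\Gamma$, and $O(N)$
permutes them. They are linearly independent on each component of
$\D^\bullet$.
\end{prop}

\begin{proof}
Fix a Euclidean norm on $N\otimes\mathbb R$. The real vectors
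orthogonal to $\omega$ form a negative definite space. So there is
$\theta>0$, locally uniform in $\omega$, such that
$|\pair{v,\omega}|\geq\theta\|v\|$ for all real isotropic $v$. There
are $O(r^5)$ isotropic vectors in $N$ with $\|v\|\leq r$, since five
coordinates determine the sixth up to sign. Hence the series converge
normally, and the invariance properties follow.

Choose a primitive isotropic vector $u\in\gamma_\sigma$, and a real
isotropic vector $u'$ with $\pair{u,u'}=1$. We may assume that $u$,
$u'$ and $\{u,u'\}^\perp$ are mutually orthogonal for the Euclidean
norm. For $t\geq1$, let $m_t$ be the linear map which fixes $u$,
multiplies $\{u,u'\}^\perp$ by $t$ and multiplies $u'$ by $t^2$. It
multiplies the form of $N$ by $t^2$. So $\omega_t=t^2m_t^{-1}\omega$ is
a path in $\D^\bullet$, and for isotropic $v$
\[ |\pair{v,\omega_t}|=|\pair{m_tv,\omega}|
\geq\theta\|m_tv\|\geq\theta\|v\|. \]
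As $t\to\infty$, the norm $\|m_tv\|$ tends to infinity unless $v$ is a
multiple of $u$. By dominated convergence, $E_\tau(\omega_t)$ tends to
$0$ for $\tau\ne\sigma$, while $E_\sigma(\omega_t)$ tends to
$\pair{u,\omega}^{-6}\sum_{k\text{ odd}}k^{-6}\neq0$.
\end{proof}

Recall that synthemes are also written as pairs of letters.

\begin{thm}\label{thm:identity}
There is a constant $\mu\ne0$ such that
\[ \rho(E_{ac}-E_{ad}-E_{bc}+E_{bd})=\mu\,(x_a-x_b)(x_c-x_d)(x_e+x_f). \]
\end{thm}

\begin{proof}
Reordering the lines does not change $(N_\ell,\omega_\ell)$, and only
permutes the labels of the isotropic classes. So $\Sy_6$ permutes the
invariants $\rho(E_{ab})\in R_3$ as it permutes the pairs $ab$. By
theorem \ref{thm:coble}, $\rho(E_{ab})=\alpha(x)+y\,\beta(x)$ with
$\alpha$ cubic and $\beta$ linear. Since $y$ is alternating, $\beta$
changes sign under both $(ab)$ and $(cd)$. It is then a multiple of
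both $x_a-x_b$ and $x_c-x_d$, so $\beta=0$.

The left side of the identity is therefore a cubic in the $x$'s. It
changes sign under $(ab)$ and $(cd)$, so it is divisible by
$(x_a-x_b)(x_c-x_d)$. The quotient is a linear form invariant under
$(ab)$, $(cd)$, $(ef)$ and $(ac)(bd)$. As the $x$'s add up to zero, it
equals $\mu(x_e+x_f)$ for some $\mu$, which by symmetry does not depend
on the order of the letters.

If $\mu$ were zero, $E_{ac}-E_{ad}-E_{bc}+E_{bd}$ would vanish on an
open subset of $\D^\bullet$ by lemma \ref{lem:open}. This contradicts
proposition \ref{prop:eisenstein}.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm:main}
The period map extends to an isomorphism
$\M/(W\times\pair Q)\simeq\XBB$.
\end{thm}

\begin{proof}
Consider the graded homomorphism $\rho\colon A\to R$, and a
configuration $\ell$ with $x(\ell)\ne0$. We claim that
$\rho(F)(\ell)\neq0$ for some $F\in A$ of positive weight. If $\ell$ is
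stable, this follows from proposition \ref{prop:rho} and theorem
\ref{thm:BB}. If it is not, proposition \ref{prop:nonstable} and
theorem \ref{thm:identity} show that the numbers $\rho(E_\sigma)(\ell)$
are not all zero. We can then take for $F$ one of the power sums
$\sum_\sigma E_\sigma^k$, $k\geq1$.

So $\rho$ defines a morphism $\mathcal P\colon\M\to\XBB$ extending the
period map. It pulls back an ample line bundle to an ample one, so it
is finite. Both varieties have dimension four, so it is surjective. It
factors through $\M/(W\times\pair Q)$ by corollary
\ref{cor:invariance}.

Let $\ell$ and $\ell'$ represent two points of a general fibre of
$\mathcal P$. They lie in $U$, and their images in $\PP^4$ lie in the
open set of proposition \ref{prop:injective}. By lemma \ref{lem:OL},
there is an isometry $N_\ell\to N_{\ell'}$ which takes $\omega_\ell$ to
a multiple of $\omega_{\ell'}$ and $\gamma_{\sigma_0}$ to
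$\gamma_{\sigma_0}$. By corollary \ref{cor:classes} and lemma
\ref{lem:synthemes}, it permutes the labels of the isotropic classes by
an element of $\Sy_6$. This element fixes $\sigma_0$, so it lies in
$W$. After reordering $\ell'$ by an element of $W$, the isometry
respects all labels. The fifteen numbers $\rho(E_\sigma)(\ell')$ are
then proportional to the $\rho(E_\sigma)(\ell)$. Theorem
\ref{thm:identity} and proposition \ref{prop:injective} give
$x(\ell')=x(\ell)$ in $\PP^4$.

Hence $\M/(W\times\pair Q)=\PP^4/W\to\XBB$ is finite and birational. As
the target is normal, it is an isomorphism.
\end{proof}

Since $W$ acts on the letters as $\Sy_2\times\Sy_4$, the theorem also
identifies $\XBB$ with the weighted projective space $\PP(1,2,2,3,4)$.

\begin{corol}\label{cor:boundary}
The preimage of $\XL$ in $\M$ is the stable locus.
\end{corol}

\begin{proof}
Stable points map to $\XL$ by proposition \ref{prop:rho}. By
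proposition \ref{prop:nonstable}, the other points lie over fifteen
lines of $\PP^4$, indexed by the transpositions $(ij)$. These lines
form two orbits under $W$. So their image in $\XBB$ is a union of two
irreducible curves, which contains the boundary. It remains to see that
the boundary, which is closed, contains two distinct curves. Consider
the isotropic planes of $N$ with bases
\[ (1,0;1,0,0,0),\ (0,1;0,1,0,0)\qquad\text{and}\qquad
(1,1;1,1,0,0),\ (1,-1;0,0,1,1). \]
Only the second meets the class $\gamma_0$, so they are inequivalent
under $O(L)$.
\end{proof}

\begin{corol}\label{cor:two}
The map $\M/W\to\XBB$ has degree two. For very general $\ell$, the
configurations in $U$ with the same Enriques surface as $\ell$ define
exactly two points of $\M/W$, those of $\ell$ and $Q(\ell)$.
\end{corol}

\begin{proof}
The degree is two because $W\times\pair Q$ acts faithfully on $\M$, and
we have seen that $\ell$ and $Q(\ell)$ give the same surface. For very
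general $\ell$, lemma \ref{lem:open} shows that $L_\ell$ is the
smallest primitive sublattice of $H^2(S,\Z_-)$ whose complex span
contains the $2$-form. An isomorphism with the surface of $\ell'$ must
then take $L_\ell$ to $L_{\ell'}$, so $\ell$ and $\ell'$ have the same
period point.
\end{proof}

\section{The periods of marked Campedelli surfaces}
\label{sec:campedelli}

It remains to relate Campedelli surfaces to the Enriques surfaces of
section \ref{ssec:enriques}. The construction is that of \cite{Oud}; we
verify it on function fields.

Let $G=(\Z/2)^3$ act on $\PP^6$, with coordinates $z_\chi$, through its
seven nontrivial characters $\chi$. A general point of $\Gr(4,7)$ is a
four-dimensional space of linear relations between the $z_\chi^2$.
These define a smooth surface $\tilde X$ on which $G$ acts freely, and
$X=\tilde X/G$ is a Campedelli surface. Squaring the coordinates maps
$\tilde X$ onto a plane, on which the $z_\chi^2$ become seven linear
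forms $\ell_\chi$.

A \emph{marked} Campedelli surface is a pair $(X,\kappa)$, where
$\kappa$ is one of the seven characters. It determines an \'etale
double cover $X_\kappa=\tilde X/\ker\kappa$, a local system
$\Z_\kappa$ on $X$, and an involution
$s_\kappa\colon z_\kappa\mapsto-z_\kappa$. The other six characters
form three pairs $\{\chi,\chi+\kappa\}$, which we number $12|34|56$.
This gives a configuration $\ell$. The stabiliser $\Sy_4$ of $\kappa$
in $\GL_3(\mathbb F_2)$ acts faithfully on these six characters, as a
subgroup of $W$.

The map $\M_7\dashrightarrow\M$ sends $(X,\kappa)$ to $\ell$. One may
instead use the point of $\Gr(3,6)$ given by the relations not
involving $z_\kappa$, that is, the kernel of the matrix $\ell$ rather
than its row space. This replaces each minor by the signed
complementary minor, and does not change the image in $\PP^4$. The
theorems are thus the same for both conventions.

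\begin{prop}
The quotient $\bar S=X/s_\kappa$ is the surface $S$ with its six
exceptional curves contracted, and $\Z_\kappa$ is the pull-back of
$\Z_-$.
\end{prop}

\begin{proof}
The function field of $X_\kappa/s_\kappa$ is generated over that of the
plane by the Laurent monomials of degree zero in $z_1,\dots,z_6$ whose
character is $0$ or $\kappa$. Modulo $\kappa$, the three pairs give the
three nonzero elements of $(\Z/2)^2$. So the degrees of such a monomial
in the three pairs have the same parity, and they are even since their
sum is zero. The field is therefore generated by $z_1/z_2$, $z_3/z_4$
and $z_5/z_6$, and it is the field \eqref{eq:field} of $T$. These three
generators have character $\kappa$, so the deck transformation of
$X_\kappa\to X$ acts as $\eps$. Both $X_\kappa/s_\kappa$ and
$X/s_\kappa$ are normal and finite over the plane, so they are its
normalisations in $\C(T)$ and $\C(S)$.
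\end{proof}

Consequently $L_\ell=H^2(\bar S,\Z_-)$ pulls back to a Hodge
substructure $L_\ell(2)$ of $H^2(X,\Z_\kappa)$, of finite index in the
$s_\kappa$-invariant part. The twisted $2$-form of $X$, which is unique
up to a scalar, is the pull-back of that of $S$. The period point of
$(X,\kappa)$ in $\XL$ is by definition the position of this form with
respect to $L_\ell(2)$, so it equals the period point of $\ell$. This
gives the diagram of the introduction. With proposition \ref{prop:Q},
theorem \ref{thm:main} and corollary \ref{cor:boundary}, the first
theorem is proved.

Finally, the map $\M/\Sy_4\to\XBB$ has degree $96/24=4$. The general
fibre of $\M_7/\Sy_4\dashrightarrow\M/\Sy_4$ is irreducible, being
parametrised by the position of the seventh line. So a general fibre of
the period map of marked Campedelli surfaces has four components.
Together with proposition \ref{prop:L} and corollary \ref{cor:two},
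this proves the second theorem.

\end{document}
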